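\documentclass[prl,twocolumn,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum Simulation of Long Bosonic Creutz Ladders with a Parametric Cavity of Optimal Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multimode cavity with one modulated SQUID can simulate a lattice in synthetic dimensions, as was demonstrated for a plaquette of the bosonic Creutz ladder. If each link has its own pump tone and all pairs of nodes must remain addressable, a cavity with bandwidth $B$ and linewidth $\kappa$ holds only $O(\sqrt{B/\kappa})$ nodes. Here, we prove that one SQUID can program of order $B/\kappa$ nodes, with independent control of every complex hopping amplitude. The links are created collectively by chirped pumps and a fixed set of auxiliary modes. The result covers the Creutz ladder and all other finite-range lattices. At a polylogarithmic cost, one device can also be switched between all graphs of bounded degree. Our error bound includes every sideband and the counter-rotating terms. We further show that no photon-conserving pump can exceed linear scaling, and that one tone per link cannot reach it even for a fixed ladder.
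\end{abstract}

\maketitle

Analog quantum simulation is most useful when the simulated system can grow without a matching growth in control hardware. Synthetic dimensions offer this possibility by storing many lattice nodes in the modes of one resonator. Hung \textit{et al.}~\cite{Hung} used a superconducting cavity with a single SQUID to realize a four-node plaquette of the bosonic Creutz ladder~\cite{Creutz,Alaeian}. Each link was driven at the difference of two mode frequencies, which gave control of its magnitude and phase. The same platform has since realized a short bosonic Kitaev chain~\cite{Busnaina}. Since one plaquette has no bulk, Ref.~\cite{Hung} proposed to enlarge the lattice by packing more modes into the measurement band.

That route is limited by frequency crowding. If any pair among $N$ nodes may be linked, all difference frequencies must be resolved. The modes then form a Golomb ruler and occupy a bandwidth $B\gtrsim N^2\kappa$, where $\kappa$ is the linewidth (see, \textit{e.g.}, Appendix~G of Ref.~\cite{Bello}). Uniform frequency combs avoid this cost. They have reached $10^5$ sites~\cite{Senanian}, and coupled rings have realized ladder models~\cite{Wang,Sridhar}. However, a tone applied to a comb drives all pairs with the same separation, so the links cannot be set one by one. The recent exact solution of the inverse problem for a single-pole parametric oscillator has the same restriction~\cite{Cortinovis}. Individual control can be regained with more active hardware, such as a cascade of modulated rings~\cite{Buddhiraju}, programmable pulse shapers~\cite{Lukens}, or separately modulated delay lines acting on time bins~\cite{Leefmans}.

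In this work, we show that one SQUID gives individual control of all links with a bandwidth proportional to $N$, and that this scaling is optimal. The nodes remain cavity modes, and the lattice is still characterized by continuous-wave scattering. The results are analytical, and the proofs are in the Supplemental Material below.

Our main example is the Creutz ladder with arbitrary complex couplings. Placing nodes $2r$ and $2r+1$ on rung $r$, we write ($\hbar=1$)
\begin{align}
\hat{\mathcal H}_C=-\sum_r\big[&t_{v,r}\hat a^\dagger_{2r+1}\hat a_{2r}
+t_{d,r}\hat a^\dagger_{2r+1}\hat a_{2r+2}\nonumber\\
&+t'_{d,r}\hat a^\dagger_{2r}\hat a_{2r+3}
+t_{h,r}\hat a^\dagger_{2r+2}\hat a_{2r}\nonumber\\
&+t'_{h,r}\hat a^\dagger_{2r+1}\hat a_{2r+3}\big]+{\rm H.C.}
\end{align}
We also allow on-site energies. More generally, the target is $\sum_{nm}h_{nm}\hat a_n^\dagger\hat a_m$, with $h$ Hermitian and $0\le n,m<N$. We say that $h$ has \emph{$R$ diagonals} if its nonzero entries with $m\ge n$ involve at most $R$ values of $m-n$. The ladder has $R=4$. For any finite-range lattice on a rectangular box, in any fixed dimension, $R$ is bounded independently of the size.

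We model the cavity as in Ref.~\cite{Hung}, but keep every term generated by the pump $f(t)$:
\begin{equation}
\hat{\mathcal H}=\sum_j\omega_j\hat a_j^\dagger\hat a_j+\frac{f(t)}{2}\hat x^2,\quad
\hat x=\sum_j\lambda_j(\hat a_j+\hat a_j^\dagger).
\label{eq:H}
\end{equation}
Here $\hat x$ is proportional to the flux across the SQUID. By Foster's theorem~\cite{Foster}, any positive frequencies $\omega_j$ and weights $\lambda_j^2$ describe a passive circuit. Each mode has its own Markovian input, so that
\begin{equation}
i\dot{\hat a}_j=\Big(\omega_j-\frac{i\kappa_j}{2}\Big)\hat a_j+\lambda_jf\hat x+i\sqrt{\kappa_j^{\rm ext}}\,\hat a_{i,j},
\label{eq:EoM}
\end{equation}
up to the noise of the internal loss, and $\hat a_{o,j}=\sqrt{\kappa_j^{\rm ext}}\hat a_j-\hat a_{i,j}$. The linewidths may take any values in $[\kappa,10\kappa]$.

We use a real periodic pump $f(t)=\sum_lf_le^{-il\delta t}$ and a frequency grid $\nu_k=\omega_c+k\delta$, $k\in\mathbb Z$. Node $n$ is a mode with frequency $\nu_n$ and weight $\rho$. All other modes are auxiliary. A probe at $\nu_m+\Delta$ generates sidebands at every $\nu_k+\Delta$. The pump acts on the sidebands through the matrix $F_{kl}=f_{k-l}$. The passive circuit responds through the diagonal matrix
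\begin{align}
Z_k(\Delta)={}&{\sum_j}'\frac{\lambda_j^2}{\nu_k+\Delta-\omega_j+i\kappa_j/2}\nonumber\\
&-\sum_j\frac{\lambda_j^2}{\nu_k+\Delta+\omega_j+i\kappa_j/2},
\label{eq:Z}
\end{align}
where the prime omits node $k$ if $0\le k<N$. The second sum contains the counter-rotating terms. Let $P$ be the inclusion of the $N$ nodes into the space of sidebands. The scattering matrix between the nodes is then exactly
\begin{align}
S(\Delta)&=i\sqrt{\boldsymbol\kappa^{\rm ext}}\Big[\Delta+\frac{i\boldsymbol\kappa}{2}-H_{\rm eff}(\Delta)\Big]^{-1}\sqrt{\boldsymbol\kappa^{\rm ext}}-1,\nonumber\\
H_{\rm eff}&=\rho\,P^\dagger(1-FZ)^{-1}FP,
\label{eq:S}
\end{align}
where the bold symbols are the diagonal matrices of node decay rates. The ideal lattice has the scattering matrix $S_h$ obtained by replacing $H_{\rm eff}$ with $h$.

We fix any band of positive frequencies of width $B$, a coupling scale $g$, and a probe range $W\ge\max(g,10\kappa)$. Matrix norms are operator norms unless indicated.

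\textbf{Theorem 1.} \textit{For each $R$ there is a constant $\gamma$ with the following property. If $\gamma NW\le B$, there is a cavity with $O(RN)$ modes, all in the given band, that simulates every $h$ with $R$ diagonals and $|h_{nm}|\le g$. That is, for each such $h$ there is a periodic pump for which the cavity is stable and}
\begin{equation}
\|H_{\rm eff}(\Delta)-h\|\le\gamma\,\frac{NW}{B}\,g\qquad\text{for }|\Delta|\le W.
\label{eq:main}
\end{equation}

\textbf{Theorem 2.} \textit{Let $N\ge2$ and $1\le d\le N$. The same statement holds for all $h$ with at most $d$ nonzero entries per row, each of modulus at most $g/d$, if $\gamma N$ is replaced by $\gamma Nd\log^3N$. Here $\gamma$ is an absolute constant. The cavity has $O(Nd\log N)$ modes and does not depend on the coupling graph.}

These bounds carry over to the measured signal. If the error in $H_{\rm eff}$ is at most $\eta\le\kappa/4$, the resolvents in $S_h$ and $S$ have norms at most $2/\kappa$ and $4/\kappa$. The resolvent identity then gives $\|S-S_h\|\le80\eta/\kappa$. For the ladder with $g\ge\kappa$, the range $W=10g$ covers the whole spectrum. Its full scattering matrix is therefore reproduced to accuracy $\epsilon\le1$ whenever
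\begin{equation}
N\le\frac{\epsilon}{800\gamma}\Big(\frac{\kappa}{g}\Big)^2\frac{B}{\kappa}.
\end{equation}
In this regime, with the baths in vacuum, the pump adds only $O(g/\delta)$ noise photons per output mode.

The construction can be understood by expanding Eqn.~\ref{eq:S} in the pump. The first-order term $P^\dagger FP$ is constant along each diagonal and cannot distinguish the links, so we set it to zero. For Theorem~1, the lattice comes entirely from the third-order term $FZFZF$, which involves three groups of tones. The first group is a chirp that converts the node fields to an auxiliary band. There, $Z_k$ oscillates with a quadratic phase, and each node is mapped to pulses with their own arrival times. The second group multiplies each pulse by the desired hopping amplitude and converts it to a second band. The third group reverses the mapping, with a frequency shift equal to the range of the link. All links thus share the same tones, and no difference frequency needs to be unique.

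Several ingredients are borrowed. The mapping of frequency to time is the chirp transform~\cite{Bluestein}, known in optics as a time lens~\cite{Kolner}. Products of circulant and diagonal matrices have been used to synthesize general transformations~\cite{Huhtanen,Lopez,Ashby}. Our factorization of sparse matrices uses Bene\v{s} routing~\cite{Benes}, in the spirit of Ref.~\cite{Dao}. Generating couplings by virtual transitions is the idea behind perturbative gadgets~\cite{Kempe}, and shorting unused sidebands is standard in varactor design~\cite{Penfield}. What we add is a way to run all stages at once on the same SQUID. We arrange that every unwanted path cancels and that the perturbation series terminates, leaving an error that can be bounded uniformly in $N$.

We next ask whether a better pump could do more. If the nodes are read out in disjoint frequency windows of width $2W$, then clearly $N\le1+B/2W$. The linear limit persists without this assumption. Consider the photon-conserving model, in which the pump term of Eqn.~\ref{eq:H} is $f(t)\sum_{jj'}\lambda_j\lambda_{j'}\hat a_j^\dagger\hat a_{j'}$. Theorems~1 and~2 hold in this model as well.

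\textbf{Theorem 3.} \textit{Take any photon-conserving cavity with all modes in a band of width $B$, and any $N$ of its modes as nodes. For any two pumps $f$ and $f'$ with finitely many tones, of any strength, the trace norm obeys}
\begin{equation}
\|S_f(\Delta)-S_{f'}(\Delta)\|_1\le80B/\kappa+440.
\label{eq:trace}
\end{equation}
\textit{Suppose that $\kappa_n^{\rm ext}\ge\kappa/2$. If the cavity reproduces both the uncoupled lattice and the flat-band Creutz ladder with $t\ge\kappa$ to accuracy $10^{-2}$ at $\Delta=0$, then $N=O(1+B/\kappa)$.}

The flat-band ladder has $t_v=0$, $t_d=t_d'=t$ and $t_h=t_h'=it$. Together, Theorems~1 and~3 show that the largest programmable ladder has $\Theta(B/\kappa)$ nodes at fixed $g/\kappa\ge1$ and fixed small error. One might hope to reach the same scaling with one tone per link, by resolving only the difference frequencies that the ladder uses. We show that this forces $N=o(B/\kappa)$, however the modes are placed. Table~\ref{tab} summarizes the bounds.

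\begin{table}
\begin{tabular}{lll}
\hline\hline
Pump & Lattices & Nodes $N$\\
\hline
Tone per link & reprogrammable graph & $O(\sqrt{B/\kappa})$\\
Tone per link & fixed ladder graph & $o(B/\kappa)$\\
Theorem 1 & finite range & $\Omega(B/\kappa)$\\
Theorem 2 & any bounded degree & $\Omega\big(\frac{B/\kappa}{\log^3(B/\kappa)}\big)$\\
Theorem 3 & programmable ladder & $O(B/\kappa)$\\
\hline\hline
\end{tabular}
\caption{Lattice size with one SQUID and individually programmable links, at fixed $g/\kappa$ and fixed accuracy.}
\label{tab}
\end{table}

A long ladder separates the topological features that share the same four nodes in a plaquette. The open flat-band ladder has two zero modes, one on each end rung, and $N-2$ states at energies $\pm2t$, each confined to two adjacent rungs~\cite{Creutz,Hung}. For $\kappa_n=\kappa_n^{\rm ext}=\kappa$, we have $[S_h(0)+1]/2=(1+2ih/\kappa)^{-1}$. The measured matrix $[S(0)+1]/2$ is therefore within $\kappa/4t+\epsilon/2$ of the projector onto the end states. Transmission beyond adjacent rungs has amplitude at most $\epsilon$ throughout the spectrum, which is Aharonov-Bohm caging. Domain walls and disorder can be added by changing only the second group of tones.

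In this letter, we have shown that the number of individually programmable nodes in a parametric cavity can be proportional to its bandwidth. The result is asymptotic, and we have not optimized the constants. Our ladder design uses $B\approx2000N\delta$ with $\delta\gg W$, so we claim no advantage at the sizes of present experiments. It also requires a passive network with many specified modes, and it neglects the Kerr nonlinearity of the SQUID. Reducing the constants and removing the logarithms from Theorem~2 are natural next problems.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental material}\end{center}

\section{Design Procedure}

Both Theorem~1 and Theorem~2 follow from one design. We first factor the target, then construct a pump and an ideal response $D$, and finally construct a cavity with that response. Implied constants may depend on the parameter $\Lambda$ introduced below, but on nothing else. We use the trapezoid $w(x)$, equal to $1$ for $|x|\le1$, to $2-|x|$ for $1\le|x|\le2$, and to $0$ otherwise.

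\subsection{Factoring the Target}

Let $P_M:\mathbb C^N\to\mathbb C^M$ pad a vector with zeros. A \emph{$(p,M,\Lambda)$ factorization} of an $N\times N$ matrix, with $M\ge N$ even and $\Lambda\ge1$, writes it as the corner $P_M^\dagger YP_M$ of
\begin{equation}
Y=C_0V_1C_1\cdots V_pC_p .
\end{equation}
Here the $C_i$ are circulant, the $V_i$ are diagonal, and every product of consecutive factors has norm at most $\Lambda$.

\textbf{Lemma 1.} \textit{(a) An $n\times n$ matrix $X$ supported on $R$ diagonals, with entries of modulus at most $1$, has a $(1,2Rn,R^2)$ factorization. (b) An $N\times N$ matrix $X$ with at most $d$ nonzero entries in each row and column, each of modulus at most $1/2d$, has a $(p,M,81)$ factorization. Here $p=O(\log N)$ and $M\le24Nd$ depend only on $N$ and $d$.}

\textit{Proof.} (a) Let the diagonals have offsets $r_0,\dots,r_{R-1}$, and let $\mathsf Se_q=e_{q+1}$ be the cyclic shift on $\mathbb C^{2Rn}$. Set
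\begin{equation}
C_0=\sum_{b=0}^{R-1}\mathsf S^{-2nb},\qquad C_1=\sum_{b=0}^{R-1}\mathsf S^{2nb-r_b}.
\end{equation}
For $0\le q<n$, let $V_1$ have the entry $X_{q,q+r_b}$ at position $q+2nb$ whenever this entry exists, and zeros elsewhere. The $(b,b')$ term of $(C_0V_1C_1)_{qm}$ vanishes unless $q-m+r_{b'}\equiv2n(b'-b)$ modulo $2Rn$. For $q,m<n$ we have $|q-m+r_{b'}|<2n$, which forces $b=b'$ and $m=q+r_b$. The corner is therefore $X$. Also $\|C_0\|,\|C_1\|\le R$ and $\|V_1\|\le1$.

(b) Round $d$ up to a power of two $d'$, and $Nd'$ up to a power of two $n<4Nd$. Define the isometry $Ae_x=d'^{-1/2}\sum_{i<d'}e_{x+iN}$ from $\mathbb C^N$ to $\mathbb C^n$. Give each nonzero entry $X_{xy}$ its own row position $x+iN$ and its own column position $y+i'N$. Let the permutation $\mathcal P$ send each such column position to the corresponding row position. Let the diagonal matrix $V$ equal $d'X_{xy}$ at that row position and zero at unused positions. Then $X=A^\dagger V\mathcal PA$ and $\|V\|\le1$.

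The map $A$ is the restriction of a product of $\log_2d'$ layers. Layer $i=0,1,\dots$ sends $e_x$ to $(e_x+e_{x+2^iN})/\sqrt2$ for $x<2^iN$ and annihilates the other basis vectors. By Bene\v{s}'s theorem~\cite{Benes}, $\mathcal P$ is a product of $2\log_2n-1$ layers, each of which exchanges some pairs of indices that differ in one fixed binary digit. Thus $X$ is a corner of a product of $O(\log N)$ contractions, each supported on at most three diagonals.

Apply (a) to every layer with $R=3$ and $M=6n$. Join the results with the diagonal projector onto the first $n$ coordinates. A consecutive product then consists of at most two incomplete pieces, each of norm at most $9$, surrounding a contraction. $\square$

We write $h=g(X+X^\dagger)$. For Theorem~1, $X$ is the strictly upper triangular part of $h/g$ plus half its diagonal. For Theorem~2, $X=h/2g$. Let $\Phi={\rm diag}(e^{-2\pi in/M})_{n<N}$. Since $X\Phi^\dagger$ has the same support and moduli as $X$, Lemma~1 gives
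\begin{equation}
X\Phi^\dagger=P_M^\dagger YP_M .
\label{eq:fact}
\end{equation}

\subsection{Chirps and Time Slots}

The diagonal matrices $V_i$ depend on $h$, whereas the passive circuit must not. We remove them with the chirp transform~\cite{Bluestein}. Let $U={\rm diag}(e^{i\pi q^2/M})$ and $\Gamma_{qq'}=M^{-1/2}e^{-i\pi(q-q')^2/M}$. Since $M$ is even, $\Gamma$ is circulant. We have $\Gamma U=U^\dagger\mathcal F$, where $\mathcal F_{qq'}=M^{-1/2}e^{2\pi iqq'/M}$, so $\Gamma$ is unitary. It follows that $V_i=\Gamma U(\mathcal F^\dagger V_i\mathcal F)U^\dagger\Gamma^\dagger$, and hence
\begin{equation}
Y=A_0\,U A_1U^\dagger A_3\,UA_4U^\dagger A_6\cdots UA_{3p-2}U^\dagger A_{3p}.
\label{eq:chain}
\end{equation}
Here $A_0=C_0\Gamma$, $A_{3i-2}=\mathcal F^\dagger V_i\mathcal F$ for $1\le i\le p$, $A_{3i}=\Gamma^\dagger C_i\Gamma$ for $0<i<p$, and $A_{3p}=\Gamma^\dagger C_p$. All the $A_s$ are circulant. Consecutive products in Eqn.~\ref{eq:chain} still have norm at most $\Lambda$, since they differ from the original ones only by unitary factors at their ends.

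Set $L=3pM$. For $s\in\mathbb Z$, define isometries $J_s:\mathbb C^M\to\mathbb C^L$ by
\begin{equation}
(J_s\psi)_k=(3p)^{-1/2}e^{2\pi isk/L}\,\psi_{k\bmod M},\qquad0\le k<L .
\end{equation}
We call the range of $J_s$ \emph{slot} $s$, because it describes one of $3p$ interleaved pulse trains. A geometric sum shows that $J_s^\dagger J_{s'}=0$ unless $s\equiv s'$ modulo $3p$. If $A$ is circulant, so is $J_sAJ_s^\dagger$. With $P_L$ the padding from $\mathbb C^N$ to $\mathbb C^L$,
\begin{equation}
J_0^\dagger P_L=(3p)^{-1/2}P_M,\qquad J_{3p}^\dagger P_L=(3p)^{-1/2}P_M\Phi .
\label{eq:ends}
\end{equation}

\subsection{The Pump and the Ideal Response}

From here on we measure frequencies in units of $\delta$. We use three bands of $L$ consecutive sidebands, labeled $0$, $1$ and $2$, which start at $k=0$, $3L$ and $9L$. The nodes are the first $N$ sidebands of band $0$. Let $\tau$ be a small parameter, to be fixed below, and set $\mu=16\tau$.

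The ideal response $D$ is real and diagonal, and vanishes outside bands $1$ and $2$. With $k$ counted from the start of each band, its entries are
\begin{equation}
(D_1)_k=\frac2\mu\cos\Big(\frac{\pi k^2}{M}-\frac{2\pi k}{L}\Big),\qquad
(D_2)_k=\frac2\mu\cos\Big(\frac{\pi k^2}{M}+\frac{4\pi k}{L}\Big).
\end{equation}
These do not depend on $h$. Expanding the cosines gives
\begin{equation}
\mu D_1J_s=J_{s-1}U+J_{s+1}U^\dagger,\qquad\mu D_2J_s=J_{s-2}U^\dagger+J_{s+2}U .
\label{eq:DJ}
\end{equation}

We require $F$ to vanish within each band, and to have the following circulant blocks between bands:
\begin{align}
F_{01}&=\mu J_0A_0J_0^\dagger,\qquad F_{20}=\mu J_{3p}A_{3p}J_{3p}^\dagger,\nonumber\\
F_{12}&=\mu\sum_{i=1}^pJ_{3i-2}A_{3i-2}J_{3i-2}^\dagger+\mu\sum_{i=1}^{p-1}J_{3i}A_{3i}^\dagger J_{3i}^\dagger .
\label{eq:blocks}
\end{align}
Each has norm at most $\mu\Lambda$.

\textbf{Lemma 2.} \textit{There is a real pump with these blocks, with $f_l=0$ for $|l|\ge11L$, and with $\|F\|=\max_t|f(t)|\le30\mu\Lambda$.}

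\textit{Proof.} Let a block $C$ have entries $c_{(k-l)\bmod L}$ and eigenvalues $\xi_q$, so that $c_l=L^{-1}\sum_q\xi_qe^{2\pi iql/L}$. Assign to it the tones $w(l/L)c_{l\bmod L}$, $|l|<2L$. Their sum is
\begin{equation}
\frac1L\sum_{q=0}^{L-1}\xi_q\,(2\mathcal K_{2L}-\mathcal K_L)\Big(t-\frac{2\pi q}{L}\Big),
\end{equation}
where $\mathcal K_n(t)=\sum_{|l|<n}(1-|l|/n)e^{-ilt}\ge0$ is the Fej\'er kernel. The averages of $\mathcal K_L$ and $\mathcal K_{2L}$ over these $L$ shifts are $1$ and $1+\cos Lt$. The sum is therefore bounded by $5\|C\|$.

Center each group of tones on the offset between its two bands, and add the complex conjugates. This gives six groups, centered on $\pm3L$, $\pm6L$ and $\pm9L$. Index differences within a block lie less than $L$ from the offset of that block. Distinct offsets, including zero, are at least $3L$ apart. Each block therefore receives only its own group, with $w=1$, and the diagonal blocks receive none. $\square$

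\subsection{The Cavity}

Set $K=21L$. In physical units, take $\delta=B/(4K+1)$. We can then choose $\omega_c\in(\mathbb Z+1/4)\delta$ so that all $\nu_l$ with $|l|\le2K$ lie in the given band.

At each $l$ with $|l|<2K$, we place a \emph{cluster} of modes of total weight $w_l=w(l/K)$. Let $\rho_l=\rho$ for $0\le l<N$ and $\rho_l=0$ otherwise. The cluster contains node $l$, if there is one, and two auxiliary modes:
\begin{equation}
\omega=\nu_l\mp\tau,\qquad\lambda^2=\tfrac12(w_l-\rho_l\pm\sigma_l).
\end{equation}
We take $\sigma_l=0$ for $|l|>K$. The weights are nonnegative if $\rho\le1/2$ and $|\sigma_l|\le1/2$. We write $l(j)$ for the cluster of mode $j$. The taper $w_l$ prevents the response of distant modes from growing as $\log N$.

\textbf{Lemma 3.} \textit{Let $z$ and $e_j$ be complex, with $|e_j|\le1/8$, and let $l_0$ be an integer nearest to ${\rm Re}\,z$. Then}
\begin{equation}
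\sum_{l(j)\ne l_0}\frac{\lambda_j^2}{z-l(j)-e_j}=O(1),\qquad
\sum_{l(j)\ne l_0}\frac{\lambda_j^2}{|z-l(j)-e_j|^2}=O(1).
\end{equation}
\textit{If $|{\rm Re}\,z-l_0|\ge1/4$, cluster $l_0$ may be included.}

\textit{Proof.} The second bound and the last claim follow from $w_l\le1$. Setting $e_j=0$ changes the first sum by $O(1)$. With $\zeta=z-l_0$, the clusters $l_0\pm r$ then contribute
\begin{equation}
w_{l_0-r}\frac{2\zeta}{\zeta^2-r^2}+\frac{w_{l_0+r}-w_{l_0-r}}{\zeta-r}.
\end{equation}
Since $|\zeta\pm r|^2\ge r^2/4+({\rm Im}\,\zeta)^2$, the first terms have a uniformly bounded sum over $r\ge1$. Each second term is at most $4/K$ in modulus, and at most $8K$ of them are nonzero. $\square$

For real $\Delta$ with $|\Delta|\le1/4$, Lemma~3 applies to the first sum in Eqn.~\ref{eq:Z} with $z=k+\Delta$. It applies to the entire second sum with $z=-(2\omega_c+k+\Delta)$, because $2\omega_c$ is a half-integer. The same is true for complex $\Delta$ with $|{\rm Re}\,\Delta|\le1/4$.

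\textbf{Lemma 4.} \textit{For $\tau$ below an absolute constant, the $\sigma_l$ can be chosen so that, if $W\le\tau/3$ and $|\Delta|\le W$, the error $E=Z(\Delta)-D$ obeys}
\begin{equation}
|E_k|=O(W/\tau^2)\quad(|k|\le K),\qquad|E_k|=O(1+W/\tau^2)\quad(|k|>K).
\end{equation}

\textit{Proof.} Let $Z^0$ be the response at $\Delta=0$ without loss. For $|k|\le K$,
\begin{equation}
Z_k^0=\beta_k+\frac{\sigma_k}{\tau}-\sum_{l\ne k}\frac{\tau\sigma_l}{(k-l)^2-\tau^2}-\sum_l\frac{\tau\sigma_l}{(\nu_k+\nu_l)^2-\tau^2},
\end{equation}
where $\beta_k$ is the value at $\sigma=0$. At $\sigma=0$ the two auxiliary poles of cluster $k$ cancel in the first sum of Eqn.~\ref{eq:Z}, so $\beta_k=O(1)$ by Lemma~3. The two sums above define a matrix whose absolute row sums are $O(\tau)$. For small $\tau$, the equations $Z_k^0=D_k$ are thus diagonally dominant, and their solution obeys
\begin{equation}
\max_l|\sigma_l|\le2\tau\max_k|D_k-\beta_k|\le\tfrac14+O(\tau)\le\tfrac12 .
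\end{equation}
For $|k|>K$ we have $\sigma_k=0$, so the same cancellation and Lemma~3 give $Z_k^0=O(1)$.

Every denominator in $Z^0$ has modulus at least $\tau$. Restoring the detuning and the loss shifts it by at most $3W/2\le\tau/2$. By the second bound of Lemma~3, $Z_k-Z_k^0=O(W/\tau^2)$ for all $k$. $\square$

\section{Theory}

\subsection{Scattering Matrix}

We take mean values in Eqn.~\ref{eq:EoM} and its adjoint, and treat $a_j$ and $b_j=a_j^*$ as independent variables. Drive node $n$ with $\alpha_ne^{-i(\nu_n+\Delta)t}$. Let $a_{jk}$, $b_{jk}$ and $x_k$ be the amplitudes at frequency $\nu_k+\Delta$, and let $y=Fx$. Then $x_k=\sum_j\lambda_j(a_{jk}+b_{jk})$ and
\begin{equation}
(\nu_k+\Delta-\omega_j+i\kappa_j/2)\,a_{jk}=\lambda_jy_k,\qquad
(\nu_k+\Delta+\omega_j+i\kappa_j/2)\,b_{jk}=-\lambda_jy_k .
\label{eq:harm}
\end{equation}
The only exception is the resonant amplitude $\psi_n=a_{nn}$ of each node, whose equation has the additional source $i\sqrt{\kappa_n^{\rm ext}}\alpha_n$. The conjugate drive produces the frequencies $-(\nu_k+\Delta)$, which do not coincide with any $\nu_n+\Delta$ when $|\Delta|<1/4$.

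Eliminating the other amplitudes gives $x=\sqrt\rho P\psi+Zy$. Hence $y=\sqrt\rho\,TP\psi$ with $T=(1-FZ)^{-1}F$. Substituting this in the equations for $\psi$ gives Eqn.~\ref{eq:S}. We check below that $1-FZ$ is invertible on $\ell^2(\mathbb Z)$ and that the steady state is stable.

\subsection{The Ideal Circuit}

\textbf{Lemma 5.} \textit{The operator $FD$ is nilpotent, and $T_0=(1-FD)^{-1}F$ is Hermitian. The range of $T_0P$ is supported on $|k|\le K$, and}
\begin{equation}
P^\dagger T_0P=\frac{\mu}{3p}(X+X^\dagger),\qquad\|T_0\|=O(p\mu),\qquad\|T_0P\|=O(\mu).
\end{equation}

\textit{Proof.} Write $(b,s)$ for slot $s$ of band $b$. Consider the $4p$ mutually orthogonal subspaces
\begin{equation}
(1,0)\overset{D}{-}(1,1)\overset{F}{-}(2,1)\overset{D}{-}(2,3)\overset{F}{-}(1,3)\overset{D}{-}(1,4)\overset{F}{-}\cdots\overset{D}{-}(2,3p).
\label{eq:path}
\end{equation}
Let $F_a$ be the compression of $F$ to bands $1$ and $2$. By Eqn.~\ref{eq:blocks}, $F_a$ consists exactly of the edges marked $F$. Within these two bands, the nodes couple only to the two ends of the path.

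Let $D_a$ be the compression of $D$ to the subspaces in Eqn.~\ref{eq:path}. By Eqn.~\ref{eq:DJ}, $D$ connects each of them to its marked neighbor and to one slot with $s\equiv2\pmod3$. Such slots are not on the path, so $D_a$ consists exactly of the edges marked $D$. Read from left to right, the blocks on the edges are $U/\mu$, $\mu A_1$, $U^\dagger/\mu$, $\mu A_3,\dots,U^\dagger/\mu$. These are the interior factors of Eqn.~\ref{eq:chain}.

An alternating product of $F_a$ and $D_a$ cannot reverse direction on the path, since every vertex has at most one edge of each type. Such a product has at most one nonzero block in each block row and column. Up to powers of $\mu$, each block is a consecutive product from Eqn.~\ref{eq:chain} or its adjoint. For $r\ge1$,
\begin{equation}
D(FD)^r=D\,(F_aD_a)^{r-1}F_a\,D .
\end{equation}
This vanishes for $r\ge2p$, because the path has $2p-1$ edges of type $F$. Otherwise its norm is at most $4\Lambda/\mu$. Thus $FD$ is nilpotent, and
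\begin{equation}
T_0=F+FQF,\qquad Q=\sum_{r=0}^{2p-1}D(FD)^r=Q^\dagger,\qquad\|Q\|\le8p\Lambda/\mu .
\end{equation}
Lemma~2 now gives $\|T_0\|=O(p\mu)$.

The operator $QFP$ is $D$ applied to a sum of walks that enter at either end of the path. The $2p$ walks from one end finish in orthogonal subspaces. By Eqn.~\ref{eq:ends}, each has norm at most $\mu\Lambda/\sqrt{3p}$. Therefore $\|QFP\|\le4\Lambda$, and $T_0P=F(P+QFP)$ has norm $O(\mu)$. Its range lies within $11L$ of the three bands, and hence in $|k|\le K$.

Finally, $P^\dagger FP=0$, and a walk contributes to $P^\dagger FQFP$ only if it crosses the whole path. By Eqns.~\ref{eq:chain} and~\ref{eq:ends}, the two directions give $(\mu/3p)P_M^\dagger YP_M\Phi$ and its adjoint. Eqn.~\ref{eq:fact} completes the proof. $\square$

\subsection{Error Bound}

We now fix
\begin{equation}
\tau=c_1/p,\qquad\rho=3pg/\mu,
\end{equation}
and assume $W\le c_2/p^2$. The constant $c_1$ is chosen small, and then $c_2$ is chosen much smaller, depending only on $\Lambda$. Since $g\le W$, this ensures $\rho\le1/2$. It also ensures $W\le\tau/3$ and $\tau+W/2\le1/8$. Lemmas~4 and~5 give
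\begin{equation}
\|E\|\,\|T_0\|=O(p\tau+pW/\tau)=O(c_1+c_2/c_1)\le\tfrac12 .
\end{equation}
Consequently $1-FZ=(1-FD)(1-T_0E)$ is invertible, and
\begin{equation}
T=T_0(1-ET_0)^{-1}=T_0+T_0(1-ET_0)^{-1}ET_0 .
\end{equation}
By Lemma~5, $\rho P^\dagger T_0P=h$. In the remainder, the last factor of $E$ acts on the range of $T_0P$, where the sharper bound of Lemma~4 applies. Thus
\begin{equation}
\|H_{\rm eff}-h\|\le2\rho\,\|T_0P\|^2\max_{|k|\le K}|E_k|=O(\rho W)=O(p^2gW).
\end{equation}

We restore units using $\delta=B/(252pM+1)$. The assumption on $W$ then says that $p^3MW/B$ is below a constant, and the conclusion is
\begin{equation}
\|H_{\rm eff}-h\|=O\big(p^3MgW/B\big).
\end{equation}
The cavity has $O(pM)$ modes, and none of its parameters depends on $X$. Lemma~1(a) gives $p=1$ and $M=2RN$, which yields the bound of Theorem~1. Lemma~1(b) gives $p^3M=O(Nd\log^3N)$, which yields that of Theorem~2. It remains to prove stability.

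\subsection{Stability and Added Noise}

Suppose that the undriven equations have a nonzero Floquet solution that does not decay. It satisfies Eqn.~\ref{eq:harm} for all $j$ and $k$, with some complex $\Delta$ and ${\rm Im}\,\Delta\ge0$. The symmetry $(a,b)\to(b^*,a^*)$ maps $\Delta$ to $1/2-\Delta^*$ modulo $1$. We may therefore assume $|{\rm Re}\,\Delta|\le1/4$.

Let norms denote $\ell^2$ sums over all indices. Lemma~3 gives $\|b\|=O(\|y\|)$ and
\begin{equation}
x_k=\sum_{l(j)=k}\lambda_ja_{jk}+O(1)\,y_k .
\end{equation}
Each cluster has weight at most $1$, so $\|x\|\le\|a\|+O(\|y\|)$ by the Cauchy-Schwarz inequality. Since $y=Fx$ and $\|F\|=O(c_1)$, a small enough $c_1$ gives $\|b\|\le\|a\|/4$. In particular, $a\ne0$.

Because $f$ is real, the pump drops out of the time derivative of $\sum_j(|a_j|^2-|b_j|^2)$. Removing the exponential factor and averaging over a period, we find
\begin{equation}
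2\,{\rm Im}\,\Delta\,\big(\|a\|^2-\|b\|^2\big)=-\sum_{jk}\kappa_j\big(|a_{jk}|^2-|b_{jk}|^2\big)\le-\kappa\|a\|^2+\frac{10\kappa}{16}\|a\|^2<0 .
\end{equation}
The left side is nonnegative, a contradiction. This completes the proofs of Theorems~1 and~2. In the photon-conserving model, the same proofs apply with the counter-rotating sums omitted, and stability is automatic.

With the baths in vacuum, noise photons at the node outputs come only from the creation operators of the inputs. These enter the equations for $b_{jk}$ with coefficients of order $\sqrt\kappa$. By Lemma~3, they add a source to $x$ through a map of norm $O(\sqrt\kappa)$. The source reaches the outputs through
\begin{equation}
\sqrt{\boldsymbol\kappa^{\rm ext}}\,[\Delta+i\boldsymbol\kappa/2-H_{\rm eff}]^{-1}\sqrt\rho\,P^\dagger T .
\end{equation}
We have $\|P^\dagger T\|\le2\|T_0P\|=O(\mu)$. When $\eta\le\kappa/4$, the combined map thus has norm $O(\sqrt\rho\,\mu)$. The added occupation is $O(\rho\mu^2)=O(g/\delta)$ per output mode.

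\subsection{Limit for an Arbitrary Pump}

We prove Theorem~3 in physical units. The mode amplitudes evolve under $\mathcal L_f(t)={\rm diag}(\omega_j-i\kappa_j/2)+f(t)\lambda\lambda^T$. The propagator $G_f(t,t-s)$ has norm at most $e^{-\kappa s/2}$.

Split the mode space into the line through $\lambda$ and its orthogonal complement. The off-diagonal part $\mathcal O$ of $\mathcal L_f$ does not depend on $f$, and it consists of two blocks of rank at most one. It is unchanged if we subtract a scalar from $\mathcal L_f$. All $\omega_j-i\kappa_j/2$ lie in a disk of radius $B/2+9\kappa/4$, so $\|\mathcal O\|_1\le B+5\kappa$.

Let $\tilde G_f$ be the propagator with $\mathcal O$ removed. It obeys the same decay bound, so Duhamel's formula gives $\|G_f-\tilde G_f\|_1\le s(B+5\kappa)e^{-\kappa s/2}$. Moreover, $\tilde G_f$ and $\tilde G_{f'}$ differ only on the line through $\lambda$. Hence
\begin{equation}
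\|G_f(t,t-s)-G_{f'}(t,t-s)\|_1\le\big[2+2s(B+5\kappa)\big]e^{-\kappa s/2}.
\label{eq:prop}
\end{equation}
Let $\boldsymbol\omega$ be the diagonal matrix of node frequencies. With $G_f$ compressed to the nodes, $S_f(\Delta)+1$ is the average over $t$ of
\begin{equation}
\int_0^\infty ds\,e^{i\Delta s}\sqrt{\boldsymbol\kappa^{\rm ext}}\,e^{i\boldsymbol\omega t}\,G_f(t,t-s)\,e^{-i\boldsymbol\omega(t-s)}\sqrt{\boldsymbol\kappa^{\rm ext}} .
\end{equation}
The average exists because the pump is quasiperiodic. Integrating Eqn.~\ref{eq:prop} and using $\kappa_n^{\rm ext}\le10\kappa$ gives Eqn.~\ref{eq:trace}.

For the ideal lattices,
\begin{equation}
S_h(0)-S_{h=0}(0)=i\sqrt{\boldsymbol\kappa^{\rm ext}}\,(i\boldsymbol\kappa/2-h)^{-1}h\,(i\boldsymbol\kappa/2)^{-1}\sqrt{\boldsymbol\kappa^{\rm ext}} .
\end{equation}
The flat-band ladder has $N-2$ singular values equal to $2t$. This difference therefore has $N-2$ singular values of at least $(\kappa/2)\,2t/[5\kappa(5\kappa+2t)]\ge1/35$. Two errors of size $10^{-2}$ lower each of them by at most $1/50$. Eqn.~\ref{eq:trace} then gives $3(N-2)/350\le80B/\kappa+440$. $\square$

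\subsection{Limit for One Tone per Link}

Call a link $(n,m)$ \emph{resolved} if $\omega_n-\omega_m$ differs by at least $\kappa$ from $\omega_{n'}-\omega_{m'}$ for every other ordered pair of nodes. If all pairs are resolved, counting the positive differences gives $N(N-1)/2\le B/\kappa$.

Now suppose only that $N/2$ disjoint links $(n_i,m_i)$ are resolved, for instance the rungs of a ladder. Round each frequency to the nearest multiple of $\kappa/4$. In these units, let $u_i$ and $v_i$ be the rounded frequencies of $n_i$ and $m_i$, and let $z_i=u_i-v_i$. If $u_i-v_j=z_k$, the corresponding true differences agree to within $\kappa/2$, which forces $i=j=k$. The equation $u-v-z=0$ thus has exactly $N/2$ solutions in these three sets, and no two solutions share an element of any set. This remains true in a cyclic group of order $q=O(1+B/\kappa)$ that is large enough to prevent wraparound.

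Green's removal lemma~\cite{Green} states that if three subsets of an abelian group of order $q$ contain $o(q^2)$ triples summing to zero, all such triples can be destroyed by deleting $o(q)$ elements. Here there are $N/2\le q$ triples, and each requires its own deletion. Therefore $N=o(B/\kappa)$ as $B/\kappa\to\infty$. $\square$

\end{document}
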